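\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{An elementary proof of the slope formula for quantized Ding functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Saito-Takahashi formula for the slope of the quantized Ding functional along a Bergman geodesic ray. It uses one resolution of singularities, the Riemann-Roch theorem and an estimate for integrals over a simplex. No pluripotential theory or convexity theorem is needed, and we obtain a rate of convergence. We also correct the published criterion for the vanishing of the error term, and deduce that anti-canonically balanced Fano manifolds are F-polystable.
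\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the link, found by Saito-Takahashi \cite{ST16}, between Donaldson's anti-canonically balanced metrics \cite{D09} and algebro-geometric stability.

Throughout, $X$ is a Fano manifold of dimension $n$, and $k$ is a positive integer for which $-kK_X$ is very ample. We write $N_k:=\dim H^0(X,-kK_X)$, and $\mathcal{B}_k$ for the set of Hermitian inner products on this vector space. A metric $\phi$ on $-K_X$ is the same thing as a volume form $e^{-\phi}$, whose normalization to unit mass is denoted by $\mu_\phi$. For $H\in\mathcal{B}_k$ with an orthonormal basis $(s_\alpha)$, put
\begin{align*}
FS_k(H)&:=\frac1k\log\Big(\frac{1}{N_k}\sum_\alpha|s_\alpha|^2\Big),\\
D^{(k)}(H)&:=\frac{1}{kN_k}\log\det H-\log\int_Xe^{-FS_k(H)},
\end{align*}
the determinant being computed in a fixed basis. One calls $H$ \textit{anti-canonically $k$-balanced} if it equals the $L^2$-product defined by $k\phi$ and $\mu_\phi$ for $\phi=FS_k(H)$. Berman-Boucksom-Guedj-Zeriahi \cite{BBGZ13} identified these metrics with the critical points of the \textit{quantized Ding functional} $D^{(k)}$.

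The main theorem of \cite{ST16} compares the slope of $D^{(k)}$ with the quantized Futaki invariant $Fut_k$, which we recall in Section \ref{prelim}. We prove it in the following form.

\begin{theorem}\label{slope}
Let $(H_t)_t$ be the Bergman geodesic ray determined by $H\in\mathcal{B}_k$ and a normal test configuration $(\cX,\cL)$ of exponent $k$ for $(X,-K_X)$. Then
\begin{align*}
\frac{d}{dt}D^{(k)}(H_t)+q=\frac{Fut_k(\cX,\cL)}{kN_k}+O(t^{-1})\qquad(t\to\infty).
\end{align*}
Here $q$ is a non-negative rational number, independent of $H$, which is read off from the central fiber of a log resolution by \eqref{q}. We have $q=0$ exactly when $\cX$ is $\mathbb{Q}$-Gorenstein with $\cL\cong-kK_{\cX/\C}$, the fiber $\cX_0$ is reduced, and $(\cX,\cX_0)$ is log canonical.
\end{theorem}

In \cite[Theorem 1.1]{ST16}, the last condition reads instead that the normalization of $\cX_0$ is log terminal. With that wording both implications are false, already for a cubic surface (Examples \ref{cone} and \ref{planes}). The correct condition on the normalization is that it be log canonical with the different as boundary. This is equivalent to ours by inversion of adjunction \cite{K07}, which we will not need. The statement in \cite{ST16} that the central fiber determines $q$ has to be understood, as in its source \cite{B16}, as a formula on a log resolution: the polarized scheme $(\cX_0,\cL_0)$ alone does not determine $q$ (Example \ref{planes}).

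We then recover the stability theorem \cite[Theorem 1.2]{ST16}.

\begin{theorem}\label{balanced}
If $\mathcal{B}_k$ contains an anti-canonically $k$-balanced metric, then $X$ is F-polystable at level $k$.
\end{theorem}

The proof of Theorem \ref{slope} in \cite{ST16} splits $D^{(k)}$ into the Ding functional and the balancing energy, and quotes a slope formula for each, due to Berman \cite{B16} and Donaldson \cite{D05}. Berman's formula rests on Deligne pairings, positivity of direct images and a computation of Lelong numbers. The later treatment by Hashimoto \cite{H21} also builds on the known slope formulae. In these arguments, as in Berman-Boucksom-Jonsson \cite{BBJ21}, Berndtsson's convexity theorem \cite{Be09} is what makes the derivative converge.

We use none of these results for Theorem \ref{slope}. We do not split $D^{(k)}$, so the Monge-Amp\`ere energy never appears and only one integral over $X$ has to be studied. In logarithmic coordinates this becomes a sum of integrals over simplices, and differentiating such an integral gains a power of $t$. This single observation gives the existence of the limit, its value and the rate. The only substantial results quoted are Hironaka's theorem and Riemann-Roch for smooth projective varieties. For Theorem \ref{balanced} we add Futaki's Poincar\'e inequality.

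Several ideas are borrowed, although we prove what we use. The logarithmic coordinates and the order of growth of the integral are those of Boucksom-Jonsson \cite[Theorem A]{BJ17}; see also \cite[Section 2.2]{EFM18}. Our addition is the bound on the derivative, an elementary substitute for Barlet's asymptotic expansions of fiber integrals \cite{Ba82}. Lemma \ref{RR} is a form of the intersection formula of Wang \cite{W12} and Odaka \cite{O13}. Its comparison with a log canonical threshold goes back to \cite{B16}, and the log canonical form of the equality case is known from \cite{BHJ17, Fj18}.

\section{Preliminaries}\label{prelim}
\subsection{Test configurations and their rays}
A test configuration of exponent $k$ is a flat proper $\C^*$-equivariant family $\pi\colon\cX\to\C$ with a linearized $\pi$-very ample line bundle $\cL$, whose fiber over $1$ is identified with $(X,-kK_X)$. It is a \textit{product} if it is induced by a $\C^*$-action on $(X,-kK_X)$. We assume $\cX$ normal only where we say so.

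Let $\tau$ be the coordinate on $\C$. Over $\C^*$, the action identifies $(\cX,\cL)$ with $(X,-kK_X)\times\C^*$; by flatness, $\cX$ is a variety. The module $R_m:=H^0(\cX,m\cL)$ is thus a graded $\C[\tau]$-lattice in $H^0(X,-kmK_X)[\tau,\tau^{-1}]$. Filter $H^0(X,-kmK_X)$ by
\begin{align*}
F^j:=\{s\mid\tau^{-j}s\in R_m\},\qquad j\in\mathbb{Z}.
\end{align*}
Take a basis $(s_\alpha)$ compatible with this filtration, and let $\lambda_\alpha$ be the largest $j$ with $s_\alpha\in F^j$. The sections $\sigma_\alpha:=\tau^{-\lambda_\alpha}s_\alpha$ then form a basis of $R_m$, and $w_{km}:=\sum\lambda_\alpha$ is the total weight of $R_m/\tau R_m$. This quotient is $H^0(\cX_0,m\cL_0)$ whenever the latter has dimension $N_{km}$. That holds for large $m$, and is presupposed in \cite{ST16} for $m=1$.

From now on $s_\alpha$, $\lambda_\alpha$, $\sigma_\alpha$ refer to $m=1$, and $(s_\alpha)$ is made $H$-orthonormal by the Gram-Schmidt process. The \textit{Bergman geodesic ray} $(H_t)_t$ is defined by declaring $(e^{t\lambda_\alpha/2}s_\alpha)$ to be $H_t$-orthonormal. This is the ray of \cite{ST16}, since $(\sigma_\alpha)$ is an equivariant trivialization of $\pi_*\cL$ with $H$-orthogonal weight spaces. With $t=-\log|\tau|^2$, we have
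\begin{align}\label{phi}
\phi_t:=FS_k(H_t)=\frac1k\log\Big(\frac1{N_k}\sum_\alpha|\sigma_\alpha|^2\Big),
\end{align}
and therefore
\begin{align}\label{D}
\frac{d}{dt}D^{(k)}(H_t)=-\frac{I'(t)}{I(t)}-\frac{w_k}{kN_k},\qquad I(t):=\int_Xe^{-\phi_t}.
\end{align}

\subsection{Quantized Futaki invariants and F-polystability}
For large $m$, write
\begin{align*}
N_{km}&=a_0(km)^n+a_1(km)^{n-1}+\cdots,\\
w_{km}&=b_0(km)^{n+1}+b_1(km)^n+\cdots.
\end{align*}
The invariants of $(\cX,\cL)$ used in \cite{ST16} are
\begin{align*}
DF:=2\frac{a_1b_0-a_0b_1}{a_0^2},\quad Chow_k:=\frac{b_0}{a_0}-\frac{w_k}{kN_k},\quad Fut_k:=kN_k(DF+Chow_k).
\end{align*}
We say that $X$ is \textit{F-polystable at level $k$} if $Fut_k\ge0$ for all test configurations of exponent $k$, with equality exactly for products.

Put $V:=(-K_X)^n$. Riemann-Roch on $X$ gives $a_0=V/n!$ and $a_1=na_0/2$, so that
\begin{align}\label{Fut}
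\frac{Fut_k(\cX,\cL)}{kN_k}=\kappa-\frac{w_k}{kN_k},\qquad\kappa:=\frac{(n+1)b_0-2b_1}{a_0}.
\end{align}
In view of \eqref{D} and \eqref{Fut}, our task is to compare $-I'/I$ with $\kappa$.

\subsection{The central fiber of a log resolution}
Extend $(\cX,\cL)$ to a family $(\overline{\cX},\overline{\cL})$ over $\PP^1$ by gluing in $(X,-kK_X)\times(\PP^1\setminus\{0\})$. By Hironaka's theorem \cite{Hi64}, there are a smooth projective variety $\cY$ and a birational morphism $f\colon\cY\to\overline{\cX}$, which is an isomorphism away from $\cX_0$, such that $\cY_0=\sum m_iE_i$ has simple normal crossing support. Put $L:=f^*\overline{\cL}/k$.

Away from $\cY_0$, the line bundle $kK_{\cY/\PP^1}+kL$ is $kK_X-kK_X$, so it has a canonical trivialization $\mathbf{1}$. Write the divisor of the rational section $\mathbf{1}$ as $k\Delta$. Then
\begin{align*}
\Delta=\sum_id_iE_i\sim_{\mathbb{Q}}K_{\cY/\PP^1}+L,\qquad kd_i\in\mathbb{Z}.
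\end{align*}
Define rational numbers
\begin{align*}
\ell_i:=\frac{d_i+1}{m_i}-1,\qquad\ell:=\min_i\ell_i,\qquad p_i:=\frac{m_i\,(E_i\cdot L^n)}{V}.
\end{align*}
As $\cL_0$ is ample, $p_i\ge0$, with $p_i>0$ exactly when $\dim f(E_i)=n$. Moreover, $\sum p_i=(\cY_0\cdot L^n)/V=1$.

\section{Volume and weight asymptotics}
In this section we express both sides of the comparison through the numbers just introduced. We start with the analytic side.

\begin{proposition}\label{volume}
As $t\to\infty$, we have $-I'(t)/I(t)=\ell+O(t^{-1})$.
\end{proposition}

The proof needs one estimate. On the simplex
\begin{align*}
\Sigma_t:=\{y\in[0,\infty)^{r+1}\mid y_0+\dots+y_r=t\}
\end{align*}
we use the measure $dy_1\cdots dy_r$, which is symmetric in all $r+1$ variables. For $r=0$ it is the unit mass.

\begin{lemma}\label{simplex}
If exactly $j$ entries of $\gamma\in[0,\infty)^{r+1}$ vanish, then $\int_{\Sigma_t}e^{-\gamma\cdot y}=O(t^{j-1})$ as $t\to\infty$.
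\end{lemma}
\begin{proof}
For $j=0$, the integral is at most $t^re^{-t\min\gamma_i}$. For $j\ge1$, we may assume $\gamma_0=0$. The integral is then at most $\prod_{i=1}^r\int_0^te^{-\gamma_iy_i}dy_i$, in which $j-1$ factors equal $t$ and the others are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
Put $J(t):=e^{\ell t}I(t)$ and $\gamma_i:=\ell_i-\ell\ge0$. Let $P\ge1$ be the largest number of components $E_i$ with $\gamma_i=0$ that pass through one point. It suffices to show that, for large $t$ and some $c>0$,
\begin{align}\label{goal}
J'(t)=O(t^{P-2}),\qquad J(t)\ge c\,t^{P-1}.
\end{align}

\textit{Local form.} The measure $J(t)\,dt$ is the push-forward, under $t=-\log|\tau|^2$, of the volume form
\begin{align*}
\Omega:=\frac{1}{2\pi}|\tau|^{-2\ell-2}\,e^{-\phi_t}\wedge\sqrt{-1}\,d\tau\wedge d\overline{\tau}
\end{align*}
on $X\times\C^*\subset\cY$. Fix a point of $\cY_0$, and number the components through it as $E_0,\dots,E_r$ with $\gamma_0\le\dots\le\gamma_r$. On a small neighborhood $U$, choose a frame $e$ of $f^*\cL$ and coordinates $z_0,\dots,z_n$ centered at the point, such that $|z_i|<1$, $E_i=\{z_i=0\}$ for $i\le r$, and $\tau=\prod_{i\le r}z_i^{m_i}$. Then
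\begin{align*}
\sigma_\alpha=h_\alpha e,\qquad\mathbf{1}=u\prod_{i\le r}z_i^{kd_i}\Big(\frac{dz_0\wedge\dots\wedge dz_n}{d\tau}\Big)^{\otimes k}\otimes e.
\end{align*}
Here $u$ is a unit, and the holomorphic functions $h_\alpha$ have no common zero because $\cL$ is globally generated. The pluri-anti-canonical section which $\sigma_\alpha$ represents in \eqref{phi} is $\sigma_\alpha/\mathbf{1}$. Since $d_i-m_i(\ell+1)=m_i\gamma_i-1$, it follows that
\begin{align*}
\Omega=g\prod_{i\le r}|z_i|^{2m_i\gamma_i-2}\,dV,\qquad g=\mathrm{const}\cdot|u|^{2/k}\Big(\sum_\alpha|h_\alpha|^2\Big)^{-1/k},
\end{align*}
where $dV$ is the Lebesgue measure. The function $g$ is smooth and positive on all of $U$.

Let $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$. For $i\le r$, substitute $z_i=\exp(-y_i/2m_i+\sqrt{-1}\theta_i)$, so that $t=\sum y_i$. The push-forward of $\chi\Omega$ then has the density
\begin{align}\label{Jchi}
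J_\chi(t)=\int_{\mathbb{R}^r}G(y)\,e^{-\gamma\cdot y}\,dy_1\cdots dy_r,\qquad y_0=t-y_1-\dots-y_r,
\end{align}
where $G$ is a positive constant times the integral of $\chi g$ over $\theta_0,\dots,\theta_r$ and $z_{r+1},\dots,z_n$. The function $G$ is smooth and bounded on $\mathbb{R}^{r+1}$, and vanishes outside $[0,\infty)^{r+1}$. Since $\chi g$ has bounded derivatives in $z$, the chain rule gives
\begin{align}\label{gain}
|\partial G/\partial y_0|\le Ce^{-y_0/2m_0}.
\end{align}

\textit{The derivative.} Differentiating \eqref{Jchi} and using \eqref{gain}, we get
\begin{align*}
|J_\chi'(t)|=\Big|\int_{\Sigma_t}\Big(\frac{\partial G}{\partial y_0}-\gamma_0G\Big)e^{-\gamma\cdot y}\Big|\le C\int_{\Sigma_t}\big(e^{-y_0/2m_0}+\gamma_0\big)e^{-\gamma\cdot y}.
\end{align*}
If $\gamma_0>0$, no entry of $\gamma$ vanishes. If $\gamma_0=0$, the last integrand has the exponent vector $(1/2m_0,\gamma_1,\dots,\gamma_r)$, with at most $P-1$ vanishing entries. In both cases Lemma \ref{simplex} gives $J_\chi'=O(t^{P-2})$. Now take finitely many such $\chi$ whose sum is $1$ near $\cY_0$. For large $t$ we have $J=\sum J_\chi$, which proves the first half of \eqref{goal}.

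\textit{The lower bound.} Center the chart at a point where $\gamma_0=\dots=\gamma_{P-1}=0$, and take $\chi=1$ near that point. For some $R$, the function $G$ has a positive lower bound on $[R,\infty)^{r+1}$. Restrict \eqref{Jchi} to the box
\begin{align*}
R\le y_i\le t/2P\quad(1\le i<P),\qquad R\le y_i\le R+1\quad(P\le i\le r).
\end{align*}
For large $t$ we have $y_0\ge R$ on this box, so the integrand is bounded below by a positive constant. Hence $J\ge J_\chi\ge c\,t^{P-1}$.
\end{proof}

We turn to the algebraic side.

\begin{lemma}\label{RR}
We have $\kappa\ge\sum_ip_id_i/m_i$, with equality if $\cX$ is normal.
\end{lemma}
\begin{proof}
A section $s$ in a compatible basis of $H^0(X,-kmK_X)$, of weight $\lambda$, spans a summand $\cO_{\PP^1}(\lambda)$ of $\pi_*(m\overline{\cL})$. By Serre vanishing, $\chi(\overline{\cX},m\overline{\cL})=w_{km}+N_{km}$ for large $m$.

For $i>0$, the sheaf $R^if_*\cO_{\cY}$ is supported where $f$ has fibers of positive dimension, hence in dimension at most $n-1$. The sheaf $f_*\cO_{\cY}/\cO_{\overline{\cX}}$ is supported in $\cX_0$, and is zero if $\cX$ is normal. The Leray spectral sequence therefore gives
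\begin{align*}
\chi(\cY,kmL)=w_{km}+N_{km}+\varepsilon(km)^n+O(m^{n-1}),
\end{align*}
with $\varepsilon\ge0$, and $\varepsilon=0$ in the normal case. Expand the left-hand side by Riemann-Roch and use $K_{\cY}\sim K_{\cY/\PP^1}-2\cY_0$. This yields
\begin{align*}
b_0=\frac{L^{n+1}}{(n+1)!},\qquad b_1=-\frac{K_{\cY}\cdot L^n}{2\,n!}-\frac{V}{n!}-\varepsilon=-\frac{K_{\cY/\PP^1}\cdot L^n}{2\,n!}-\varepsilon.
\end{align*}
Thus $\kappa-2\varepsilon/a_0=(\Delta\cdot L^n)/V=\sum p_id_i/m_i$.
\end{proof}

\section{The slope formula and its error term}
\begin{proof}[Proof of Theorem \ref{slope}]
By \eqref{D}, \eqref{Fut} and Proposition \ref{volume}, the asymptotic formula holds with $q:=\kappa-\ell$. Lemma \ref{RR} and $\sum p_i=1$ give
\begin{align}\label{q}
q=\sum_ip_i\Big((\ell_i-\ell)+\Big(1-\frac1{m_i}\Big)\Big).
\end{align}
All terms are rational and non-negative, and none involves $H$.

Let $S:=\{i\mid p_i>0\}$. As $\cX$ is normal, the $E_i$ with $i\in S$ are the strict transforms of the components of $\cX_0$, and $f$ is an isomorphism at their generic points. By \eqref{q}, $q=0$ if and only if $m_i=1$ and $d_i=\ell$ for all $i\in S$. Equivalently:
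\begin{itemize}
\item[(a)] $m_i=1$ for all $i\in S$;
\item[(b)] the $d_i$ with $i\in S$ have a common value $d$;
\item[(c)] $\ell_i\ge d$ for all $i$.
\end{itemize}

A Cartier divisor on a normal variety has no embedded components, so (a) says that $\cX_0$ is reduced.

Assume (a), and regard $\mathbf{1}$ as a rational section of $kK_{\cX/\C}+\cL$ on $\cX$. Its Weil divisor is $kf_*\Delta$. If (b) holds, this is the divisor of $\tau^{kd}$, so $\cL\cong-kK_{\cX/\C}$; in particular $\cX$ is $\mathbb{Q}$-Gorenstein. Conversely, if $\cL\cong-kK_{\cX/\C}$, then $kf_*\Delta$ is the divisor of a unit on $X\times\C^*$. Such a unit is a constant times a power of $\tau$, and (b) follows.

Finally, assume (a) and (b). Then $\tau^{-kd}\mathbf{1}$ trivializes $kK_{\cX/\C}+\cL$, so the relative canonical divisor of $f$ over $\cX$ is $\Delta-d\,\cY_0$. The log discrepancy of $(\cX,\cX_0)$ along $E_i$ is therefore
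\begin{align*}
1+(d_i-dm_i)-m_i=m_i(\ell_i-d).
\end{align*}
Since $f$ is a log resolution of this pair, (c) says that the pair is log canonical.
\end{proof}

The next two examples show that the criterion printed in \cite{ST16} had to be changed. In both, $k=1$ and $X=\{x^3+y^3+z^3+w^3=0\}\subset\PP^3$. The total space is a hypersurface in $\PP^3\times\C$ which is smooth in codimension one. It is thus normal and Gorenstein, with $\cL=\cO(1)\cong-K_{\cX/\C}$.

\begin{example}\label{cone}
Let $\cX=\{x^3+y^3+z^3+\tau^3w^3=0\}$. Its only singularity is the cone over a smooth cubic surface, at $x=y=z=\tau=0$. Blowing up this point gives a crepant resolution whose central fiber is reduced with simple normal crossings. So $(\cX,\cX_0)$ is log canonical and $q=0$. However, $\cX_0$ is the cone over a smooth plane cubic, which is normal and not log terminal.
\end{example}

\begin{example}\label{planes}
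Let $\cX=\{x^3+y^3+\tau^3(z^3+w^3)=0\}$. The central fiber is a union of three planes, so it is reduced with smooth normalization. The singular locus of $\cX$ is the line $x=y=\tau=0$, along which $\cX$ has multiplicity $3$. The exceptional divisor of the blow-up of this line has discrepancy $2-3=-1$, and $\tau$ vanishes on it to order $1$. So $(\cX,\cX_0)$ is not log canonical and $q>0$.

Replacing $\tau$ by $\tau^j$ gives a normal test configuration with the same $(\cX_0,\cL_0)$. All weights are multiplied by $j$, hence so are $\kappa$, the limit of $-I'/I$, and $q$.
\end{example}

\section{F-polystability of anti-canonically balanced manifolds}
We use the weighted Poincar\'e inequality of Futaki \cite[Section 2.4]{Fu88}. If $\phi$ is a smooth positively curved metric on $-K_X$ and $v$ is a smooth real function, then
\begin{align}\label{poincare}
\int_Xv^2\mu_\phi-\Big(\int_Xv\,\mu_\phi\Big)^2\le\int_X|\overline{\partial}v|_\phi^2\,\mu_\phi,\qquad|\overline{\partial}v|^2_\phi:=\sum_{i,j}\phi^{i\bar j}v_iv_{\bar j}.
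\end{align}
The computation below is the smooth case of Berndtsson's convexity theorem, arranged so that it also settles the case of equality.

\begin{proof}[Proof of Theorem \ref{balanced}]
Let $H$ be anti-canonically $k$-balanced. Take any test configuration $(\cX,\cL)$ of exponent $k$, normal or not, and put $\psi(t):=D^{(k)}(H_t)$. Proposition \ref{volume} and Lemma \ref{RR} give $\kappa\ge\ell$, and hence
\begin{align}\label{ineq}
\frac{Fut_k(\cX,\cL)}{kN_k}\ge\lim_{t\to\infty}\psi'(t).
\end{align}
The balanced condition gives
\begin{align*}
\psi'(0)=\frac1k\sum_\alpha\lambda_\alpha\Big(\int_X\frac{|s_\alpha|^2}{\sum_\beta|s_\beta|^2}\,\mu_{\phi_0}-\frac1{N_k}\Big)=0.
\end{align*}

Equip $\PP^{N_k-1}$ with the metric $\sqrt{-1}\partial\overline{\partial}\log|Z|^2$, and embed $X$ by $\iota_t:=[e^{t\lambda_\alpha/2}s_\alpha]$. The holomorphic vector field $\xi:=\sum\lambda_\alpha Z_\alpha\partial/\partial Z_\alpha$ is the $(1,0)$-gradient of $h:=\sum\lambda_\alpha|Z_\alpha|^2/|Z|^2$, and $|\xi|^2=\sum\lambda_\alpha^2|Z_\alpha|^2/|Z|^2-h^2$. Let $\xi^\top$ and $\xi^\perp$ be its tangential and normal parts along $\iota_t(X)$. From \eqref{phi} we get
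\begin{align*}
k\dot\phi_t=h\circ\iota_t,\qquad k\ddot\phi_t=|\xi|^2\circ\iota_t,\qquad k|\overline{\partial}\dot\phi_t|^2_{\phi_t}=|\xi^\top|^2.
\end{align*}
Applying \eqref{poincare} to $v=\dot\phi_t$, we find
\begin{align*}
\psi''(t)=\int_X\ddot\phi_t\,\mu_{\phi_t}-\int_X\dot\phi_t^2\,\mu_{\phi_t}+\Big(\int_X\dot\phi_t\,\mu_{\phi_t}\Big)^2\ge\frac1k\int_X|\xi^\perp|^2\mu_{\phi_t}\ge0.
\end{align*}
Together with $\psi'(0)=0$ and \eqref{ineq}, this shows $Fut_k(\cX,\cL)\ge0$.

Suppose that $Fut_k(\cX,\cL)=0$. Then $\psi''$ vanishes on $[0,\infty)$, so $\xi$ is tangent to $\iota_0(X)$, and the group $\mathrm{diag}(\tau^{-\lambda_\alpha})$ preserves $\iota_0(X)$. The sections $\sigma_\alpha$ embed $\cX$ in $\PP^{N_k-1}\times\C$ as the closure of
\begin{align*}
\{(\mathrm{diag}(\tau^{-\lambda_\alpha})\,\iota_0(x),\tau)\mid x\in X,\ \tau\in\C^*\}=\iota_0(X)\times\C^*.
\end{align*}
Hence $(\cX,\cL)$ is a product. Conversely, for a product, inverting the $\C^*$-action on $(X,-kK_X)$ changes the sign of every weight, and so of $Fut_k$. Both values are non-negative, so both are zero.
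\end{proof}

\end{document}
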